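\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kod}{\operatorname{Kod}}

\title{The quotients of surfaces with $p_g=q=0$ and $K^2=3$\\ by non-bicanonical involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K^2=3$, and let $\iota$ be an involution through which the bicanonical map does not factor. We determine which pairs (type of the fixed curve, Kodaira dimension of $S/\iota$) occur. There are exactly thirteen, of which two were realized by Rito. In particular $S/\iota$ can be rational. We also realize all four possible sets of multiple fibres of a properly elliptic quotient, and we construct a plane branch curve of degree $16$ with the singularities proposed by Rito.
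\end{abstract}

\section{Introduction}

Many of the known surfaces of general type with $p_g=0$ carry an involution. Such pairs are studied in \cite{CCM} for $K^2=1$ and in \cite{LS,CSZ} for $K^2=7$. The usual outcome is a list of numerical possibilities, and it remains to decide which entries exist.

For $K^2=3$ and an involution $\iota$ with which the bicanonical map is not composed, the list is due to Rito \cite{Ri1}. It has five types of fixed curve, and thirteen cases once the Kodaira dimension of $S/\iota$ is taken into account. Rito realized two cases on one surface. He had no example with rational quotient, and proposed to look for a plane branch curve of degree $16$ with a quadruple point and five $(5,5)$-points. The sequel \cite{Ri2} lists the non-rational quotients for every $K^2$ and gives examples with $4\le K^2\le7$.

Here we prove that all thirteen cases occur, as do all the listed sets of multiple fibres and the curve of degree $16$ (Theorem~\ref{main}). We do not describe the moduli spaces.

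Several ideas are borrowed. Bidouble covers are used as in \cite{Pa,Ri1,Ri2}. The degeneration of a double fibre to a $\frac14(1,1)$-point is well known, see \cite{CL}. Plane models are found by adjunction, as in \cite{CCM}. The use of symmetric plane branch curves goes back to Stagnaro \cite{St}.

Section~\ref{gen} fixes the setting. Section~\ref{num} recalls Rito's list and gives a criterion for $p_g=0$. The main theorem is stated in Section~\ref{poss} and proved by the constructions of Section~\ref{ex}. The numerical verifications are in the Appendix.

\bigskip\noindent{\bf Notation}

The ground field is $\mathbb C$ and $i=\sqrt{-1}$. The sign $\equiv$ denotes numerical equivalence. A divisor is {\em even} if it is divisible by $2$ in the Picard group. We write $\Gamma_{a,b}$ for a smooth irreducible curve of self-intersection $a$ and genus $b$, and call $\Gamma_{-n,0}$ a $(-n)$-curve. An $(m,m)$-point is a point of multiplicity $m$ with another point of multiplicity $m$ in its first neighbourhood.

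\section{General facts on involutions}\label{gen}

Let $\iota$ be an involution of a minimal surface $S$ of general type, with fixed curve $R$. The minimal resolution $W$ of $S/\iota$ has a $(-2)$-curve $A_j$ for each isolated fixed point. The blow-up of $S$ at these points is a double cover of $W$ branched on $B=B'+\sum A_j$, where $B'$ is the image of $R$. The divisor $2K_W+B'$ pulls back to $2K_S$, and
$$2K_S^2=(2K_W+B')^2,\qquad \chi(\OO_S)=2\chi(\OO_W)+\tfrac18B(B+2K_W).$$
If $\chi(\OO_S)=\chi(\OO_W)=1$, the holomorphic Lefschetz formula gives $K_SR+4$ isolated fixed points. If $p_g(S)=0$, the bicanonical map is composed with $\iota$ exactly when this number is $K_S^2+4$ \cite[Section 3]{CCM}.

We call $(S,\iota)$ {\em admissible} if $p_g(S)=0$, $K_S^2=3$ and the bicanonical map is not composed with $\iota$.

\section{Numerical restrictions}\label{num}

\begin{theorem}[{\cite[Section 4]{Ri1}}]\label{rito}
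An admissible pair has five isolated fixed points, $\Kod(W)\le1$, and one of the following types:
$$\begin{array}{c|ccccc}
&{\rm a)}&{\rm b)}&{\rm c)}&{\rm d)}&{\rm e)}\\\hline
B'&\Gamma_{-6,0}&\Gamma_{-6,0}+\Gamma_{-4,0}&\Gamma_{-2,1}+\Gamma_{-4,0}&\Gamma_{-2,1}+\Gamma_{-4,0}+\Gamma'_{-4,0}&\Gamma_{-2,1}\\
K_W^2&-1&-2&-1&-2&0
\end{array}$$
In type {\rm e)}, $\Kod(W)=1$. If $\Kod(W)=0$, the minimal model of $W$ is an Enriques surface on which the image of $B'$ has a quadruple point or a $(3,3)$-point. If $\Kod(W)=1$, the multiple fibres have multiplicities $(2,2,2)$, $(3,3)$, $(2,4)$ or $(2,3)$, and a general fibre meets $B'$ in $4$, $6$, $8$ or $12$ points respectively.
\end{theorem}

\begin{lemma}\label{reg}
Suppose $K_S^2=3$, $\chi(\OO_S)=1$, $K_SR=1$ and $p_g(W)=q(W)=0$. Then $(S,\iota)$ is admissible in each of the following cases:
\begin{enumerate}
\item the curve which is the image of $R$ in the canonical model is not smooth rational;
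\item $W$ is rational and no proper non-zero part of $B$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
There are five isolated fixed points, so it suffices to prove $q(S)=0$. Otherwise $p_g=q=1$, by the inequality $K^2\ge2p_g$ for irregular surfaces \cite{De}. Since $q(W)=0$, the Albanese fibration $S\to E$ arises from a fibration $W\to\PP^1$ by a double cover branched at four points. Hence $B=B_1+\dots+B_4$, where the $B_j$ are the odd parts of four fibres. In case 2, as each $B_j+B_k$ is even, three of the $B_j$ vanish. This gives three fibres of even multiplicity, which is impossible on a simply connected surface.

Consider case 1. By \cite{CC1,CC2} (see also \cite{Po}), the fibre $\Phi$ has genus $2$ or $3$. In genus $3$ the canonical model embeds in the $\PP^2$-bundle $\operatorname{Sym}^3E\to E$, and $K_S$ is induced by a tautological class. The vertical curve $R$ then maps onto a line, a contradiction.

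In genus $2$, three of the $B_j$ consist only of $(-2)$-curves and $(-4)$-curves. Suppose such a $B_j$ has $k$ of the former and $l$ of the latter, and put $Z=(\Phi-B_j)/2$. Then $Z^2+K_WZ=1-k/2-2l$ is even, so $k\ge2$. This requires six curves $A_j$, a contradiction.
\end{proof}

\begin{lemma}\label{recipe}
Let $P$ be a smooth surface with $p_g=q=0$ and $K_P^2=-n$. Suppose that $P$ contains the following pairwise disjoint curves, with even sum: five $(-2)$-curves, $(-4)$-curves $C_1,\dots,C_n$, and a connected curve $\Gamma$ with at most nodes, $\Gamma^2=-2$ and $K_P\Gamma=2$. Assume that $\Gamma$ is irreducible or has a smooth elliptic component, and that $2K_P+\Gamma+\sum C_j$ is nef. Then the double cover branched on these curves gives an admissible pair, and $W$ is the blow-up of $P$ at the nodes of $\Gamma$.
\end{lemma}
\begin{proof}
The double cover formulas give $K_S^2=3$, $\chi(\OO_S)=1$ and $K_SR=1$. Case 1 of Lemma~\ref{reg} applies.
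\end{proof}

\section{Possibilities}\label{poss}

\begin{theorem}\label{main}
For admissible pairs $(S,\iota)$ the following hold.
\begin{enumerate}
\item Each of the types {\rm a), b), c), d)} occurs with $W$ rational, with $W$ birational to an Enriques surface, and with $\Kod(W)=1$. Type {\rm e)} occurs with $\Kod(W)=1$. There are no other cases.
\item For $\Kod(W)=1$, the multiplicities which occur are exactly $(2,2,2)$, $(3,3)$, $(2,4)$ and $(2,3)$.
\item For $\Kod(W)=0$, both the quadruple point and the $(3,3)$-point occur.
\item One admissible pair is the minimal model of a double plane branched on a reduced curve of degree $16$ with a quadruple point and five $(5,5)$-points (these six points are allowed to be infinitely near). The curve consists of two quintics and a sextic.
\end{enumerate}
\end{theorem}
\begin{proof}
The exclusions are Theorem~\ref{rito}. The examples are found in the following places.
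$$\begin{array}{c|ccccc}
\Kod(W)&{\rm a)}&{\rm b)}&{\rm c)}&{\rm d)}&{\rm e)}\\\hline
-\infty&\ref{five}&\ref{s23}&\ref{s23}&\ref{s23}&\\
0&\text{\cite{Ri1}}&\ref{s222}&\ref{s222}&\ref{enr}&\\
1&\ref{s222}&\ref{s222}&\text{\cite{Ri1}}&\ref{s33}&\ref{s222},\ \ref{s24},\ \ref{s23}
\end{array}$$
The four sets of multiplicities appear in \ref{s222}, \ref{s33}, \ref{s24} and \ref{s23}. The quadruple point appears in \cite{Ri1}, the $(3,3)$-point in \ref{enr}, and the curve of degree $16$ in \ref{s23}.
\end{proof}

\section{Examples}\label{ex}

\subsection{Multiplicities $(2,2,2)$ and Enriques quotients}\label{s222}

Let $\mathcal G\cong\ZZ_2^2$ act on $\PP^1\times\PP^1$ by $g_0(s,x)=(-s,-x)$ and $g_1(s,x)=(1/s,-1/x)$. Put $u=x-s$, $v=1-sx$ and
\begin{gather*}
G_1=(a+bs^2)u^2+2csuv+(d+es^2)v^2,\\
G_2=s^4x^2\,G_1\circ g_1,\qquad G_3=(s^2-1)(x^2-1),\\
q=(b+e)s^2+2cs+a+d,\qquad \delta=c^2s^2-(a+bs^2)(d+es^2).
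\end{gather*}
Then $G_1(s,1)=(s-1)^2q(s)$ and $G_1(1,x)=q(-1)(x-1)^2$. The discriminant of $G_1$ in $x$ is $4(s^2-1)^2\delta$, and the values of $G_1$ at the fixed points of $g_0$ are $d,a,b,e$. We use five sets of parameters:
$$\begin{array}{c|c|c|c|c}
(a,b,c,d,e)&q&-\delta&\text{type}&\Kod(W)\\\hline
(1,1,0,1,2)&3s^2+2&(s^2+1)(2s^2+1)&{\rm e)}&1\\
(1,2,4,1,6)&2(2s+1)^2&(2s^2-1)(6s^2-1)&{\rm a)}&1\\
(1,4,4,1,4)&2(2s+1)^2&(4s^2-1)^2&{\rm b)}&1\\
(1,1,0,0,1)&2s^2+1&s^2(s^2+1)&{\rm c)}&0\\
(1,2,2,0,2)&(2s+1)^2&2s^2(2s^2-1)&{\rm b)}&0
\end{array}$$
The singularities of $G_1=0$ are nodes at $\pm(1,1)$, at $\pm(-\frac12,1)$ in the third row, and at $(0,0)$ when $d=0$. Since $q(\pm1)\ne0$ and $q$ is prime to $q^*=s^2q(-1/s)$, the three curves $G_j=0$ have no common point.

\medskip\noindent{\bf Step 1:} {\em A surface with $K^2=12$.}
Blow up the points $(\pm1,\pm1)$, with exceptional curves $E_j$, and take the bidouble cover $y_1^2=G_1G_3$, $y_2^2=G_2G_3$. It is branched on the strict transforms of the $G_j$ and has only rational double points. The lines $s=\pm1$ give four $(-1)$-curves. Contract these and resolve the singularities, obtaining $Y$.

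Then $2K_Y$ is the pullback of $(4,2)-\sum E_j$. This class is the sum of $(4,0)$ and the strict transforms of $x=\pm1$, and has degree $2$ on each of the latter. So it is nef, and $K_Y^2=12$. The formulas of \cite{Pa} give $\chi(\OO_Y)=4+2-1-1=4$. The three adjoint classes are $(2,0)$ and two classes $(1,0)-E_j-E_k$ with $E_j,E_k$ in different fibres. Hence $p_g(Y)=3$ and $q(Y)=0$.

\medskip\noindent{\bf Step 2:} {\em A free action.}
Lift $g_0$ by $(y_1,y_2)\mapsto(y_1,-y_2)$ and $g_1$ by $(y_1,y_2)\mapsto(y_2,y_1)/(s^3x^2)$. These are commuting involutions. Put $y=y_1y_2/G_3$, so that $y^2=G_1G_2$. Each non-trivial element of $\mathcal G$ changes the sign of $y$ over its four fixed points. At these points $G_1G_2\ne0$, except on the orbit of $(0,0)$ when $d=0$. Over $(0,0)$ we have $y_2\ne0$, so $g_0$ has no fixed point there either. Thus the action is free, and $S=Y/\mathcal G$ is minimal with $K^2=3$ and $p_g=q=0$.

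\medskip\noindent{\bf Step 3:} {\em The involution.}
Let $\iota$ change the signs of $y_1$ and $y_2$. The lines $x=\pm1$ give the only component of $R$ of positive degree, and $K_SR=1$. So the pair is admissible. This component is a free quotient of the normalization of $z^2=qq^*$. It is elliptic if $q$ has simple roots and rational otherwise.

The other components of $R$ are $(-2)$-curves, and they come from the extra nodes of $G_1$. In the third row, $x-1$ has order one along the exceptional curve of the node of $y^2=G_1G_2$ over $(-\frac12,1)$, so this curve is in the branch locus. If $d=0$, then $\iota g_0$ acts as $-1$ on the nodes over $(0,0)$ and fixes their exceptional curves. In both cases we obtain one curve on $S$. This gives the types in the table.

The coordinate $s$ induces an elliptic fibration of $W$, with double fibres over the orbits of $s=1$ and $s=i$. If $d\ne0$, there is a third over $s=0$. If $d=0$, that fibre is not multiple, because $s^2$ has order one along the $(-4)$-curve. There are no other multiple fibres, and the canonical bundle formula gives the last column.

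\subsection{An Enriques quotient with a $(3,3)$-point}\label{enr}

Put $C=x^2-2sx+1$, $G_3=s(s^2-1)C$, $G_2(s,x)=G_1(-s,-x)$ and
$$G_1=(1-s^2)(x-i)^2+(1-i)(s-s^2)(x-i)-s^2(x-1)^2.$$
The discriminant of $G_1$ in $s$ is $(x-i)^2(8x^2-(4+12i)x-4-6i)$, and its only singularity is a node at $(0,i)$. It misses the fixed points of $g_0$. So $y^2=G_1G_2$ resolves to a K3 surface, whose quotient by $(s,x,y)\mapsto(-s,-x,-y)$ is an Enriques surface $P$.

Write $y_j^2=G_jG_3$ and $y=y_1y_2/G_3$. The Enriques involution lifts to the involution $(y_1,y_2)\mapsto(iy_2,-iy_1)$. We obtain a double cover of $P$, branched on the images of the curves along which $G_1G_3$ has odd order. To find them, note that
\begin{gather*}
G_1(1,x)=-(x-1)^2,\qquad G_1(-1,x)=-(x+1)(x-1-2i),\\
4x^2G_1|_{C=0}=-(x-1)^2(x-i)^2(x+1)(2x+1+i).
\end{gather*}
At $p=(1,1)$ the curves $G_1=0$, $C=0$ and $s=1$ are simply tangent to one another, and $G_2=0$ is transverse to them.

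The branch curve on $P$ therefore has two parts. The first consists of an elliptic curve over $C=0$, a $(-2)$-curve over $s=1$ and the exceptional $(-2)$-curve over $p$. After blowing up $p$, the images of these three curves and $G_1=0$ pass through one point with distinct tangents. So the three curves form a $(3,3)$-point on $P$, and they do not meet elsewhere. The second part consists of four isolated $(-2)$-curves: one over $s=0$, and three over the six remaining intersections of $G_1$ and $G_2$. (A contact of order $k$ contributes $k$ disjoint curves on the K3 surface.)

Resolve the $(3,3)$-point, with exceptional $(-2)$-curve $A_5$ and $(-1)$-curve $E$. Then $B'$ has type d). The divisor $2K_W+B'\equiv2A_5+4E+B'$ is non-negative on its components, hence nef, and its square is $6$. Also $\chi(\OO_S)=K_SR=1$. By Lemma~\ref{reg} the pair is admissible.

\subsection{Multiplicities $(2,4)$}\label{s24}

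Let $\tau(r,x)=(1/r,1/x)$ and
$$g=(r^2-4)x-5r^2,\qquad g'=1-4r^2-5x,\qquad h=5(x^2+r^2)+3(r^2+1)x.$$
These smooth curves miss the fixed points of $\tau$, which exchanges the first two and preserves the third. They are mutually tangent at $(\pm i,1)$, and $g,h$ are tangent to $x=0$ at the origin. Resolve $(\PP^1\times\PP^1)/\tau$, and blow up the images of $(0,0)$ and $(i,1)$ together with these tangent directions.

The resulting surface $X$ has $K_X^2=0$, and $h$ defines a curve $H\in|-K_X|$. The curves $\Theta_1,\Theta_2$ defined by $x=\infty$ and $g=0$ meet at $p_\pm=(\pm2,\infty)$. The disjoint divisors $2H$ and $\Theta_1+\Theta_2$ span an elliptic pencil. Blow up $p_\pm$ and consider the invariant functions
$$f_0=\frac{(r-2)(2r-1)}{(r-1)^2},\qquad f_1=\frac{x}{(x-1)^2},\qquad f_2=\frac{gg'h}{(r+1)^6(x-1)^4}.$$
The cover defined by $\sqrt{f_1f_2}$ is branched on $H$, $\Theta_1$, $\Theta_2$ and the four $(-2)$-curves over $(0,0)$, $(i,1)$, $(1,1)$, $(-1,-1)$. Contract the $(-1)$-curves over the last four, obtaining $P$. Then $\chi(\OO_P)=1$ and $2K_P$ is the pullback of $-K_X$. Since $H$ is in the branch locus, the cover does not come from the base of the pencil. So $P$ is properly elliptic over $\PP^1$, with $p_g=q=0$.

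The line $r=2$ meets the branch locus at the four roots of $x(x+3)(x^2+3x+4)$. It gives an elliptic curve $\Gamma$ with $\Gamma^2=-2$ and $K_P\Gamma=2$, of degree $8$ on the fibres. The odd part of the divisor of $f_0f_1$ on $P$ is the disjoint union of $\Gamma$ and five $(-2)$-curves: one over $p_-$ and two over each of $\pm(1,-1)$. Lemma~\ref{recipe} gives a pair of type e), and the multiplicities are $(2,4)$ by Theorem~\ref{rito}.

\subsection{Multiplicities $(3,3)$}\label{s33}

In this subsection and the next, $s$ is a coordinate on $\PP^1$, and the coordinates $x_j$ of $\PP^2$ are indexed modulo $3$.

\begin{lemma}\label{cubic}
Let $\ZZ_3$ act on $\PP^1\times\PP^2$, non-trivially on $\PP^1$. Let $Q,L,m,G$ be semi-invariant forms of bidegrees $(1,2)$, $(2,1)$, $(3,0)$, $(0,3)$ such that $\ZZ_3$ acts freely on $Z=\{QL+mG=0\}$. Assume that the zeros of $m$ form an orbit of length $3$, and that over them the conic $Q$ is smooth and $Q=L=G=0$ has no solution.

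Then $Z$ has only rational double points. The minimal resolution $P$ of $Z/\ZZ_3$ is elliptic with two triple fibres, $p_g=q=0$ and $K_P\equiv F/3$, where $F$ is a fibre. The lines $m=L=0$ give a $(-2)$-curve $A$, and the total transform of $Q=G=0$ gives a divisor $\Gamma$ disjoint from $A$. If $M$ is induced by $\OO(0,1)$, then
$$\Gamma\equiv2M-2K_P+A,\qquad\Gamma^2=-2,\qquad K_P\Gamma=2,$$
and $\Gamma+A$ is even.
\end{lemma}
\begin{proof}
The surface $Z$ is smooth along its reducible fibres $m=0$, so its general fibre is smooth. It contains no plane $\{s\}\times\PP^2$: an invariant plane has fixed points, and three planes would force all other fibres to be equal. An equivariant resolution $Z'$ is elliptic over $\PP^1$ with a singular fibre, so $q(Z')=0$ and $\chi(\OO_{Z'})>0$. By freeness $\chi(\OO_{Z'})\ge3$. Thus both sections of $\omega_Z=\OO_Z(1,0)$ are regular on $Z'$. Hence $Z$ is normal with canonical singularities and $\chi(\OO_{Z'})=3$, which gives the invariants of $P$.

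The divisor of $Q$ on $Z$ is the sum of $\{Q=G=0\}$ and the three conics $m=Q=0$. So $\Gamma-A$ is linearly equivalent to $2M-2K_P$ up to $3$-torsion. The rest follows from $M^2=MK_P=MA=1$.
\end{proof}

\noindent{\bf Step 1:} {\em A symmetric determinant.}
For a triple $u$ with sum zero, put $u_j(s)=u_j+su_{j+1}$. The cyclic shift of indices acts on $\PP^2$, and on $\PP^1$ by $s\mapsto(s-1)/s$. Let $\gamma=-0.1396\ldots$ be the real root of the irreducible polynomial $\gamma^3-\gamma^2+7\gamma+1$, and take
$$a=(0,1,-1),\quad b=(1,1,-2),\quad c=(\gamma,1-\gamma,-1),\quad q=(-1-\gamma,1,\gamma).$$
Let $Z$ be the locus where the conic
$$\sum_jx_jY_j\big(a_j(s)Y_j+b_j(s)Y_{j+1}+c_j(s)Y_{j+2}\big)=0$$
is singular. Appendix A shows that Lemma~\ref{cubic} applies, with $Q=\sum q_j(s)x_{j+1}x_{j+2}$ and with $G$ a smooth cubic through the coordinate points $e_j$. It also shows that $Z$ has a singular point on $\PP^1\times e_0$.

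\medskip\noindent{\bf Step 2:} {\em The curve $\Gamma$.}
The pencil $Q$ has base points $e_0,e_1,e_2$ and $(1:1:1)$, and the last is not on $G$. So $Q=G=0$ is the nodal union of a copy of $G$ and the three curves $\PP^1\times e_j$. Along this curve $Z$ is singular exactly at the three nodes, where it has points of type $A_k$. Hence $\Gamma$ is a chain formed by an elliptic curve, $k\ge1$ $(-2)$-curves and a $(-3)$-curve, and $2K_P+\Gamma$ is nef.

\medskip\noindent{\bf Step 3:} {\em Four more $(-2)$-curves.}
The points where the conic has rank one are singular on $Z$. They are not on $\PP^1\times e_j$, because $b_j(s)$ and $c_j(s)$ have no common zero. Choosing one of the two lines of the conic defines a double cover of $P$. Its branch locus is an even set of exceptional $(-2)$-curves, necessarily pairwise disjoint, and it misses $\Gamma+A$.

The cover is connected. Otherwise, over a smooth fibre, the two lines would vary in families whose degrees add up to $3$. One of them would then be constant, and every conic of the net would be singular. The cover is ramified, because $Z$ is simply connected and so $\pi_1(P)=\ZZ_3$. The number of branch curves is a multiple of $4$. It is less than $8$, since the fibres of $P$ contain at most eight disjoint $(-2)$-curves and $A$ is one more such curve. So it is $4$.

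Lemma~\ref{recipe} gives an admissible pair with $K_W^2=-1-k$. By Theorem~\ref{rito}, $k=1$ and the type is d).

\subsection{Multiplicities $(2,3)$ and rational quotients}\label{s23}

\noindent{\bf Step 1:} {\em A surface with an action of $S_3$.}
For parameters $k_0,k_1,k_2$ put
$$t=k_0k_1k_2,\qquad\Pi=\prod(1+k_j),\qquad\beta=\frac{k_1(1+k_2)-t^2(1+k_1)}{k_1k_2-t},$$
and $(\beta_0,\beta_1,\beta_2)=(1,\beta,t)$. Let $\widehat Z\subset\PP^1\times\PP^2\times\PP^2$ be the common zero set of
\begin{gather*}
\Psi_0=\sum(1+k_j)x_jy_j,\qquad\Psi_1=\sum(sk_{j+1}x_{j+1}y_j+x_jy_{j+1}),\\
\Psi_2=\sum\beta_j(k_{j+1}x_{j+1}-stx_j)(y_j-sy_{j+1}).
\end{gather*}
The group $\ZZ_3$ acts with weights $1,j,-j$ on $s,x_j,y_j$. Eliminating $y$ gives the surface $Z$ with equation $\det(\partial\Psi_l/\partial y_j)=QL+(1-s^3)G=0$, where $Q=Q_1+sQ_2$ and
\begin{align*}
Q_1&=k_1(1-t\beta)x_1^2+\big(t(1+k_2+k_0k_2-t)-\beta k_2(1+k_0)\big)x_0x_2,\\
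Q_2&=k_2(\beta-t^2)x_2^2+\big(k_0k_1-t-tk_0(1+k_1)+t\beta(1+k_0)\big)x_0x_1,\\
L&=(1+k_1)x_1+s(1+k_0)x_0+s^2(1+k_2)x_2,\\
G&=tk_0(1+k_0)x_0^3+t\beta k_1(1+k_1)x_1^3+\beta k_2(1+k_2)x_2^3-t(\Pi-2\beta)x_0x_1x_2.
\end{align*}
We impose the following open conditions.
\begin{description}
\item[(O1)] $t\beta\Pi(t^2-1)(k_0-1)\ne0$.
\item[(O2)] $Q_1,Q_2,G$ have no common zero.
\item[(O3)] At $s=1$, the conic $Q$ is smooth and $Q,L,G$ have no common zero.
\item[(O4)] $L\ne0$ at the singular points of the curve $Q=G=0$.
\end{description}
By (O1), the coefficients of the $x_j^3$ in the equation of $Z$ are non-zero at $s=0,\infty$, so the action is free. Lemma~\ref{cubic} gives a surface $P'$ with divisors $M_1,\Gamma_1,A'_1$. The surface $Z$ is smooth along $Q=G=0$, and $\Gamma_1\cong\{G=0\}/\ZZ_3$. The cubic $G$ is a triangle if
$$(\Pi-2\beta)^3-27\beta^2\Pi=(\Pi+\beta)^2(\Pi-8\beta)$$
vanishes, and is smooth otherwise. Accordingly $\Gamma_1$ is irreducible with one node, or smooth elliptic.

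The map $\widehat Z\to Z$ is birational and crepant, so both surfaces have the same minimal resolution. Choose $\nu$ with $\nu^3=t$ and put $\mu=(1,\nu/k_1,k_0/\nu)$. The involution
$$\sigma(s,x_j,y_j)=\big(1/(\nu^2s),\ \mu_jy_j,\ x_j/\mu_j\big)$$
satisfies $\Psi_l\circ\sigma=(\nu s)^{-l}\Psi_l$. It normalizes $\ZZ_3$, so it acts on $P'$.

Let $M_2,\Gamma_2,A_2'$ be the images of $M_1,\Gamma_1,A_1'$. Intersecting on $\widehat Z$ gives $M_1M_2=2$. The curve $A_1'$ comes from $\{s=1,\ L=0,\ y=(1:1:1)\}$, so $M_2A_1'=M_1A_2'=0$. As $t^2\ne1$, the curves $A_1',A_2'$ lie in different fibres. It follows that $\Gamma_1\Gamma_2=\Gamma_1A_2'=\Gamma_2A_1'=0$. Thus $\Gamma_1,\Gamma_2,A_1',A_2'$ are pairwise disjoint and contain no fixed point of $\sigma$.

\medskip\noindent{\bf Step 2:} {\em The quotient by $\sigma$.}
The fixed points lie over $s=\pm1/\nu$, and $\sigma$ multiplies the residue $2$-form of $\widehat Z$ by $-\nu s$. So on the resolution the fixed locus is finite over $-1/\nu$ and purely one-dimensional over $1/\nu$. A fixed curve is vertical and misses the $\Gamma_j$ and $A_j'$. It therefore has degree zero on $M_1$ and $M_2$, and is an exceptional $(-2)$-curve over $\widehat Z$.

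With $y_j=\nu^jw_j$ for $j=0,1,2$, the fixed points of $\widehat Z$ over $1/\nu$ are the common zeros of
\begin{equation}\label{net}
\begin{gathered}
(1+k_0)w_0^2+k_0k_2(1+k_1)w_1^2+k_0t(1+k_2)w_2^2,\\
w_0w_1+k_0k_2w_1w_2+k_0w_2w_0,\\
(w_0-w_1)^2+\beta k_0k_2(w_1-w_2)^2+k_0(w_0-tw_2)^2.
\end{gathered}
\end{equation}
Each common zero has at least one fixed curve over it. Let $n$ be the number of fixed curves on $P'$. By the holomorphic Lefschetz formula there are four isolated fixed points.

The minimal resolution $P$ of $P'/\sigma$ thus contains $(-4)$-curves $C_1,\dots,C_n$ and $(-2)$-curves $A_1,\dots,A_4$ with even sum. The image $\Gamma+A_5$ of $\Gamma_1+A_1'$ is also even. If $F$ is a fibre of $P$, then
\begin{equation}\label{can}
K_P+\tfrac12\sum C_j\equiv F/6,\qquad F\Gamma=12.
\end{equation}
So Lemma~\ref{recipe} applies. If $n=0$, the multiplicities are $(2,3)$. If $n>0$, the triple fibre is the only multiple fibre, since a second one would make $K_P-F/6$ numerically equivalent to an effective $\mathbb Q$-divisor, against (\ref{can}). Hence $P$ is rational when $n>0$.

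\medskip\noindent{\bf Step 3:} {\em Choice of the parameters.}
For general parameters (O1)--(O4) hold and the conics (\ref{net}) have no common zero (Appendix B). This gives type e) with multiplicities $(2,3)$.

Substitution shows that $w=(-kk_2Y/(Y+k):Y:1)$ is a common zero when $k_0=k$ and
\begin{equation}\label{par}
k_1=-\frac{Y(Y^2+(k-3)Y+1)}{(Y+k)(Y^2-2Y+k)},\qquad
k_2=-\frac{(Y+k)(Y^2-2kY+k)}{k(kY^2+(1-3k)Y+k)}.
\end{equation}

Take $k=3$. Modulo $7$, the function $\Pi-8\beta$ of $Y$ vanishes at $2$ and not at $1$. So it has an algebraic zero $Y_0$ congruent to $2$ modulo a prime over $7$. Conditions (O1)--(O4) hold modulo this prime (Appendix B), hence at $Y_0$. There $\Gamma$ is nodal and $n\ge1$. By Theorem~\ref{rito}, $n=1$ and the type is b).

At $Y_0$ the fixed curve is the whole exceptional locus over its image in $\widehat Z$, because an adjacent exceptional curve would meet a second fixed curve. So the fixed point is an ordinary double point on whose tangent space $\sigma=-1$, and (\ref{net}) defines a single reduced point. These properties persist for $Y$ near $Y_0$, so $n=1$ there too. For general such $Y$ the curve $\Gamma$ is smooth, and the type is c).

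Now take $k=2$, and let $Y,Y'$ be the roots of $T^2-aT+b$. They give the same values in (\ref{par}) if
$$b^2-(3a+2)b+4(a^2-a+1)=0,\qquad 2b^2+(20-5a)b+2(a^2-6a+4)=0.$$
Modulo $31$ these two conics meet transversally at $(a,b)=(2,6)$, so this point lifts to an algebraic solution. For this solution $Y\ne Y'$, and (O1)--(O4) hold (Appendix B). Thus $n\ge2$. By Theorem~\ref{rito}, $n=2$ and the type is d).

\medskip\noindent{\bf Step 4:} {\em The curve of degree $16$.}
In the last example $W=P$. On the line joining the two common zeros of (\ref{net}), the pairs of points harmonic with respect to them form a $\sigma$-invariant curve in the fibre $s=1/\nu$ of $\widehat Z$. This curve has degree $1$ on $M_1$. Its image in $P$ is a vertical $(-1)$-curve $E$ with $E\Gamma=2$ and $EC_j=1$.

Let $P\to P_1$ contract $E$, and let $P_1\to P_0$ be the map to a relatively minimal model, with exceptional curve $E'$. We identify divisors with their pullbacks to $P$. Then $K_0:=K_{P_0}\equiv-F/3$ and $E'\Gamma=4$. The class $\overline\Gamma=\Gamma+2E+4E'$ has $\overline\Gamma^2=18$ and $K_0\overline\Gamma=-4$. Put
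$$H=5K_P+B'-E=2K_0+\overline\Gamma-E',\qquad\text{so that}\quad H^2=1,\quad K_PH=-3.$$

We claim that $H$ is nef. On $P_1$ it is the sum of $3K_{P_1}$ and the nef image of $2K_P+B'$. By the cone theorem it suffices to test $(-1)$-curves $e\subset P_1$. We have $HE'=1$, and $He=eE'+e\Gamma-2$ in general. Suppose $He<0$. If $eE'=1$ and $e\Gamma=0$, the isotropic class $e+E'$ is orthogonal to $2K_0+\overline\Gamma$, which has square $2$. This contradicts the Index Theorem. If $eE'=0$, then $e(C_1+C_2)=3$, so $e$ meets some $A_j$ with $j\le4$. Then
$$(K_0-2e-A_j)^2\ge2,\quad(K_0+\overline\Gamma)^2=10,\quad(K_0-2e-A_j)(K_0+\overline\Gamma)\in\{-2,-4\},$$
again against the Index Theorem.

So $|H|$ is a birational morphism to $\PP^2$, with exceptional classes $E_1,\dots,E_{10},E$, and
$$B'\equiv16H-5(E_1+\dots+E_{10})-4E.$$
Each $A_j$ is contracted and orthogonal to $E$, so it is a difference $E_k-E_l$. Since $B'+\sum A_j$ is even, these five pairs partition the ten classes. Thus the image of $B'$ has degree $16$, five $(5,5)$-points and a quadruple point. Finally $HC_j=5$ and $H\Gamma=6$.

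\subsection{A rational quotient of type a)}\label{five}

We show that there is an irreducible plane curve of degree $22$ with five $(7,7)$-points. The method is to count the zeros of a determinant.

\medskip\noindent{\bf Step 1:} {\em The determinant.}
Let $\ZZ_5$ act on $\PP^2$ with weights $(-1,0,1)$ on $(x,y,z)$. The invariant Laurent monomials of degree zero are generated by $u=xz/y^2$ and $v=x^3/(yz^2)$. At the five points $u=v=1$ consider the direction $u\partial_u+\lambda v\partial_v$, with $\lambda\in\PP^1$. Exchanging $x$ and $z$ replaces $\lambda$ by $1-\lambda$. Let $X_\lambda$ be the blow-up of the five points and these directions. It contains five exceptional $(-2)$-curves $A_j$.

Choose local coordinates $\xi,\eta$ such that the direction is $\eta=0$, and give them weights $1,2$. The resulting weighted order will be called the {\em order}. For a curve it is the sum of the multiplicities at the point and at the infinitely near point. Curves of orders $\mu,\mu'$ have local intersection number at least $\mu\mu'/2$.

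The invariant forms of degree $22$ have as a basis the $56$ monomials
$$y^{22}u^kv^l,\qquad k+3l\ge0,\quad k\ge2l,\quad 2k+l\le22.$$
Having order at least $14$ imposes $56$ conditions, indexed by the pairs $(a,b)$ with $a+2b\le13$. In logarithmic coordinates their determinant is
$$p(\lambda)=\det\big((k+\lambda l)^al^b\big).$$
Replace $k+\lambda l$ and $l$ by arbitrary linear forms $\ell,\ell'$ in $k,l$. Adding a multiple of $\ell$ to $\ell'$ does not change the determinant. So it is $(\ell\wedge\ell')^{\sum b}$ times a form in $\ell$, and $p$ is a form on $\PP^1$ of degree $\sum a-\sum b=252-112=140$.

Appendices C and D show that $p\ne0$ and
\begin{equation}\label{ord}
\operatorname{ord}_\infty p=82,\qquad\operatorname{ord}_0p=\operatorname{ord}_1p\le9.
\end{equation}
At any $\lambda$, with local parameter $t$, the number $\operatorname{ord}_\lambda p$ is the sum over $M\ge1$ of the dimensions of the spaces of solutions which extend modulo $t^M$.

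\medskip\noindent{\bf Step 2:} {\em The possible curves.}
If $p(\lambda)=0$, some $\ZZ_5$-orbit $N$ of components of a solution has degree $d\le22$ and order $\mu\ge7d/11$. The arithmetic genus of its strict transform is at most
$$\tfrac12(d-1)(d-2)-5\lfloor(\mu-1)^2/4\rfloor.$$
If $N$ has five components, this is at least $-4$, which forces $(d,\mu)=(5,4)$. A line would then contain two of the points together with both their directions, which the cyclic symmetry forbids. So $N$ is irreducible, $d>1$, and
$$(d,\mu)=(2,2),\ (3,2),\ (6,4),\ (11,7)\ \text{ or }\ (22,14).$$
In the last three cases the strict transform, also denoted $N$, is smooth rational, and the two multiplicities differ by at most one. The conic is $u=1$, with $\lambda=\infty$. The cubics are $v=1$ and $v=u$, with $\lambda=0$ and $1$. We bound the contributions of $d=6$ and $d=11$ at the other values of $\lambda$. Let $n$ be the equation of $N$.

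\medskip\noindent{\bf Step 3:} {\em Sextics contribute at most $26$.}
The curve $N$ has exactly two fixed points, so it misses a coordinate point. Up to exchanging $x$ and $z$, the form $n$ lies in
$$y^6\langle1,u,u^2,u^3,u^2v,u^3/v\rangle\quad\text{or}\quad y^5z\langle1,u,u^2,uv,u^2v,u^3/v\rangle.$$
The determinants of the six conditions for order $4$ are proportional to $2\lambda-1$ and $(\lambda-1)(\lambda^2+1)$. So $\lambda\in\{\frac12,\pm i,1\pm i\}$. These roots are simple, so the $(-4)$-curve $N$ does not deform with $\lambda$ to first order. Its normal bundle $\mathcal N$ in the threefold $\bigcup X_\lambda$ is therefore $\OO(-2)^2$ or $\OO(-1)\oplus\OO(-3)$.

The solutions are sections of a line bundle of degree $-8$ on $N$. They are divisible by $n^2$, and the quotient has degree $0$ on $N$. The quartics of the required weight and of order at least $2$ form a space of dimension one. So there are at most two independent solutions.

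For $\lambda=\pm i$, the curve $N$ passes through $(0:1:0)$ with tangent $z=0$. The quotient by $n^2$ has non-zero weight, so it vanishes at this point, and hence on $N$. The only solution is then
\begin{equation}\label{sol}
n^3\big(x^3y-\lambda xz^3+(\lambda-1)y^2z^2\big).
\end{equation}

If $\mathcal N=\OO(-2)^2$, a solution modulo $t^4$ vanishes to order $4$ along $N$ in the threefold, because $-8+2j<0$ for $j\le3$. Its reduction is divisible by $n^4$, which has degree $24$, so it is zero. Thus only $M\le3$ contributes.

Suppose $\mathcal N=\OO(-1)\oplus\OO(-3)$. The first summand is tangent to an invariant formal surface $T\supset N$, since the obstruction groups $H^1(\OO(j-3))$, $j\ge2$, vanish. On $T$ we have $N^2=-1$, so the divisor of $t$ is $N+N'$, where $N'$ is a branch transverse to $N$. As $t$ is invariant, the tangent weights of $N$ and $N'$ at their common point are opposite. This point must be $(0:1:0)$. So $\lambda\ne\frac12$, and we may assume $\lambda=\pm i$. A solution modulo $t^M$ vanishes on $T$ to order $\min(M,8)$ along $N$, whereas (\ref{sol}) vanishes on $N'$ to order exactly $5$. Thus only $M\le5$ contributes.

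Altogether the five values contribute at most $6+4\cdot5=26$.

\medskip\noindent{\bf Step 4:} {\em Curves of degree $11$ contribute at most $7$.}
Here B\'ezout's theorem shows that the only solution is $n^2$. Hence $n$ is invariant, and it is the only form of degree $11$ and order at least $7$. There are $16$ invariant monomials of degree $11$ and $16$ conditions. Their determinant $p_{11}$ has degree $34-14=20$, and it is non-zero because $p\ne0$. By Appendix C it vanishes to order at least $13$ at $\infty$. So it suffices to prove $\operatorname{ord}_\lambda p\le m:=\operatorname{ord}_\lambda p_{11}$.

Extend $n$ to a solution $n_t$ modulo $t^m$. Locally $n_t=\tilde n_t+t^me$, where $\tilde n_t$ has order at least $7$. Suppose that $n^2$ extends modulo $t^{m+1}$. After rescaling, the extension is $n_t^2+t^mh$, and $h+2ne$ has order at least $14$ at $t=0$. So $h$ meets $N$ with multiplicity at least $49$ at each of the five points. Since $245>22\cdot11$, we have $h=ng$. Then $g+2e$ has order at least $7$, so $n_t+t^mg/2$ is a solution modulo $t^{m+1}$. This contradicts the definition of $m$.

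\medskip\noindent{\bf Step 5:} {\em Conclusion.}
By (\ref{ord}) and Steps 3 and 4, the cases with $d<22$ account for at most $82+18+26+7=133$ of the $140$ zeros of $p$. At any other zero, $N$ is a $(-6)$-curve on $X_\lambda$, disjoint from the $A_j$, and $N+\sum A_j$ is even.

The divisor $D=2K_{X_\lambda}+N$ has degree $16$ and multiplicity $5$ at the ten centres, so $D^2=6$ and $DN=2$. It is non-negative on the exceptional curves. An invariant curve with $16d<25\mu$ has $22d<35\mu$, and so contains $N$. Hence $D$ is nef. The double cover has $K_S^2=3$ and $\chi(\OO_S)=K_SR=1$. The $A_j$ are independent modulo $2$, so case 2 of Lemma~\ref{reg} applies. The pair is admissible of type a), with $W=X_\lambda$ rational.

\appendix
\section*{Appendix: computations}

\noindent{\bf A)} {\em The surface of Section~\ref{s33}.}
Omitting the argument $s$, put $P_j=b_jb_{j+1}-a_{j+1}c_j$ and $R_j=c_jc_{j-1}-a_{j-1}b_j$. The equation of $Z$ is
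$$\sum x_j^2(c_jP_jx_{j+1}+b_jR_jx_{j-1})+\Big(4\prod a_j+\prod b_j+\prod c_j-2\sum a_jb_{j+1}c_{j+2}\Big)x_0x_1x_2.$$
At $s=0$ it equals $Q\cdot\big((1-\gamma)(x_0+x_1)+2x_2\big)$. By symmetry and interpolation at $s=0,1,\infty$, it has the form $QL+s(s-1)G$. Comparing coefficients gives
\begin{gather*}
G=g_1\sum x_j^2x_{j+1}+g_2\sum x_j^2x_{j-1}+g_3x_0x_1x_2,\\
(g_1,g_2,g_3)=\big(4\gamma-2,\ (\gamma-1)(1-2\gamma),\ \gamma^3-3\gamma^2+3\gamma-7\big)\approx(-2.56,-1.46,-7.48).
\end{gather*}
Such a cubic is singular only if $g_1g_2g_3=g_1^3+g_2^3$, or $3\omega g_1+3\omega^2g_2+g_3=0$ with $\omega^3=1$. Neither holds. At $s=0$ the points $Q=L=0$ are $(\gamma-1,1,\gamma(\gamma-1)/2)$ and $(\frac{1+\gamma}{1-\gamma},1,-1)$, where $G\approx-1.33$ and $3.09$.

At the fixed points of $\ZZ_3$ the matrix of the conic is circulant up to scaling. Its determinant is a non-zero multiple of $(a_0+o)(2a_0-o)^2$, where $o=\omega b_0+\omega^2c_0$, $\omega^3=1$ and $s^2-s+1=0$. Both factors have degree one in $\gamma$ over $\mathbb Q(\sqrt{-3})$, so they are non-zero and the action is free.

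At $s=(1+\gamma)/(2\gamma)$, both $P_0$ and $R_0$ are multiples of $\gamma^3-\gamma^2+7\gamma+1$. So $Z$ is singular at $(s,e_0)$.

\medskip\noindent{\bf B)} {\em The conditions of Section~\ref{s23}.}
The two reductions are as follows.
$$\begin{array}{c|c|c}
&\bmod\ 7&\bmod\ 31\\\hline
k_0,k_1,k_2&3,\ 4,\ 1&2,\ 7,\ 25\\
t,\beta,\Pi&5,\ 5,\ 5&9,\ 14,\ 4\\
Q_1&2x_1^2+x_0x_2&24x_1^2+18x_0x_2\\
Q_2&x_2^2+4x_0x_1&30x_2^2+22x_0x_1\\
G&4x_0^3+3x_1^3+3x_2^3+4x_0x_1x_2&23x_0^3+19x_1^3+17x_2^3+30x_0x_1x_2\\
\text{(O2)}&3&18\\
\text{(O3)}&r^2+4r+1,\quad r+2&r^2+20r+9,\quad 26r+29
\end{array}$$
Row (O2) is the value of $G/(x_0x_1x_2)$ at the zeros of $Q_1,Q_2$ other than $(1:0:0)$. Row (O3) gives, on the line $L=0$ at $s=1$ with coordinate $r=x_1/x_2$, the monic form of $Q$ and the remainder of $G$. They are coprime, and the conics $Q_1+Q_2$ are smooth. Modulo $31$ the cubic $G$ is smooth. Modulo $7$ the singular points of $Q=G=0$ form the orbit of $s=-1$, $x=(1,-1,3)$, where $L=4$.

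For $(k_0,k_1,k_2)=(4,1,1)$, a common zero of (\ref{net}) would give a common root of $2r^4+8r^3+15r^2+8r+8$ and $11r^3+10r^2-10r+12$, where $r=w_1/(2w_2)$. These polynomials are coprime.

\medskip\noindent{\bf C)} {\em The order of $p$ at $\infty$.}
For $l=-4,\dots,4$ the numbers of monomials are $n_l=2,4,7,9,12,9,7,4,2$. Put $\epsilon=1/\lambda$, $u=1+2\epsilon w$, $v=e^{2\theta}$, $\xi=\sinh\theta$ and $\eta=2\epsilon(w-\xi)$. For each $l$, replace the monomials by the lowest one times $(u-1)^j$, $j<n_l$. Extracting powers of $\epsilon$ from rows and columns gives the factor $\epsilon^{82}$, since $\sum\binom{n_l}2-\sum b=194-112$. (For $p_{11}$ the numbers are $1,4,6,4,1$, and the exponent is $27-14=13$.)

It remains to show that a combination $f$ of the $v^lw^j$, $j<n_l$, with order at least $14$ in the coordinates $\xi,w-\xi$ is zero. Put $w=\xi T$. The coefficient of $\xi^n$ in $f$ is a polynomial in $T$ of degree at most $n$, divisible by $(T-1)^{14-n}$. It vanishes for $n\le6$. Hence
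$$f=\sum_{n=7}^{11}\xi^n\Big(a_n(T)+b_n(T)\sqrt{1+\xi^2}\Big),$$
where $a_n$ has the parity of $n$, $b_n$ has the opposite parity, both have degree at most $n$, and
$$b_9\in\langle T^6,T^8\rangle,\quad a_{10}\in\langle T^6,T^8,T^{10}\rangle,\quad a_{11}\in\langle T^{11}\rangle,\quad b_{10}=b_{11}=0.$$

From the even powers of $\xi$, the polynomials $a_8+b_8$, $a_{10}+b_8/2$, $b_8$ vanish at $T=1$ to orders $6,4,2$. By parity, $a_8+b_8=c(T-1)^6(T+1)^2$ and $a_{10}=c'T^6(T^2-1)^2$. The middle condition says that $4c'T^6-c(T+1)^4$ has a double zero at $1$. So $c=c'=0$.

From the odd powers, the polynomials
$$a_7+b_7,\qquad a_9+b_9+b_7/2,\qquad a_{11}+b_9/2-b_7/8,\qquad b_7-2b_9$$
vanish at $1$ to orders $7,5,3,1$. By the first condition, $b_7$ is a multiple of $(T+1)^7$ modulo $(T-1)^7$. The last two conditions give $a_{11}(1)=-b_7(1)/8$. Applying the functional $T^j\mapsto(j-6)(j-8)$ to the third polynomial gives $15a_{11}(1)=13b_7(1)/8$. So $b_7(1)=0$. Then $a_7=b_7=0$, next $a_{11}=b_9=0$, and finally $a_9=0$.

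\medskip\noindent{\bf D)} {\em The order of $p$ at $0$.}
For $k=0,\dots,13$ the numbers of monomials are
$$n_k=1,1,2,3,4,4,6,6,7,8,6,4,3,1,$$
and the least exponent of $v$ is $l_k=-\lfloor k/3\rfloor$. Put $\epsilon=\lambda/(1+\lambda)$, $v=(1+\lambda)(1+\epsilon w/u)$, $\xi=u-1$ and $\eta=\lambda(w+1)$. As in C we extract the factor $\lambda^{119-112}=\lambda^7$. What remains is the determinant for the functions
$$u^{k-j}w^j(1+\epsilon w/u)^{l_k},\qquad j<n_k,$$
and the conditions that the coefficient of $(w+1)^b$ vanish to order $14-2b$ at $u=1$.

At $\epsilon=0$, the numbers of monomials $u^dw^j$ for $d=0,\dots,13$ are
$$1,5,8,7,6,6,5,4,4,3,3,2,1,1.$$
For $b=0,\dots,6$, exactly $14,11,10,8,6,4,2$ of these numbers exceed $b$. A non-zero sum of $r$ monomials in one variable has no non-zero root of multiplicity $r$. Induction on $b$ therefore shows that the only solution is $u^2(w+1)^7$.

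Suppose that this solution extends modulo $\epsilon^3$. The coefficient of $\epsilon u$ in the extension is
$$h(w)-(7w^2+21w^3+35w^4+70w^5+42w^6+14w^7+3w^8),$$
with $h\in\langle1,w,w^2,w^3,w^5\rangle$. The same induction shows that the coefficient of each $\epsilon u^d$ is divisible by $(w+1)^5$. So only $1\le d\le5$ occur, and $h=-7w^5+133w^3+203w^2+(\text{linear})$. Up to a constant, the coefficient of $\epsilon^2u^0$ is then
$$-196w^3-112w^4+35w^5+119w^6+63w^7+21w^8+6w^9.$$
In the coefficient of $\epsilon^2$, the condition for $b=0$ involves the $14$ exponents $0\le d\le13$, and the condition for $b=1$ involves the $12$ exponents $0\le d\le11$. So the derivative of the last polynomial must vanish at $w=-1$. Its value there is $-352$. Hence $\operatorname{ord}_0p\le7+2=9$.

\begin{thebibliography}{CCM}

\bibitem[CCM]{CCM} A.~Calabri, C.~Ciliberto and M.~Mendes Lopes, {\em Numerical Godeaux surfaces with an involution}, Trans. Amer. Math. Soc. {\bf 359} (2007), 1605--1632.

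\bibitem[CC1]{CC1} F.~Catanese and C.~Ciliberto, {\em Surfaces with $p_g=q=1$}, Sympos. Math. {\bf 32} (1991), 49--79.

\bibitem[CC2]{CC2} F.~Catanese and C.~Ciliberto, {\em Symmetric products of elliptic curves and surfaces of general type with $p_g=q=1$}, J. Algebraic Geom. {\bf 2} (1993), 389--411.

\bibitem[CSZ]{CSZ} Y.~Chen, Y.~Shin and H.~Zhang, {\em Smooth minimal surfaces of general type with $p_g=0$, $K^2=7$ and involutions}, arXiv:2507.01405.

\bibitem[CL]{CL} Y.~Cho and Y.~Lee, {\em Exceptional collections on Dolgachev surfaces associated with degenerations}, arXiv:1506.05213.

\bibitem[De]{De} O.~Debarre, {\em In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, Bull. Soc. Math. France {\bf 110} (1982), 319--346.

\bibitem[LS]{LS} Y.~Lee and Y.~Shin, {\em Involutions on a surface of general type with $p_g=q=0$, $K^2=7$}, arXiv:1003.3595.

\bibitem[Pa]{Pa} R.~Pardini, {\em Abelian covers of algebraic varieties}, J. Reine Angew. Math. {\bf 417} (1991), 191--213.

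\bibitem[Po]{Po} F.~Polizzi, {\em On surfaces of general type with $p_g=q=1$, $K^2=3$}, Collect. Math. {\bf 56} (2005), 181--234.

\bibitem[Ri1]{Ri1} C.~Rito, {\em Involutions on surfaces with $p_g=q=0$ and $K^2=3$}, arXiv:1007.5036.

\bibitem[Ri2]{Ri2} C.~Rito, {\em Some bidouble planes with $p_g=q=0$ and $4\le K^2\le7$}, arXiv:1103.2940.

\bibitem[St]{St} E.~Stagnaro, {\em On Campedelli branch loci}, Ann. Univ. Ferrara Sez. VII {\bf 43} (1997), 1--26.

\end{thebibliography}

\end{document}
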